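\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{congruence}[theorem]{Congruence}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[Polytopes and the Kaneko--Zagier correspondence]{Rational polytopes and the\\ Kaneko--Zagier correspondence}
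\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kaneko--Zagier conjecture matches congruences between multiple harmonic sums with relations between multiple zeta values. We extend the correspondence to sums of products of reciprocals of linear forms over an arbitrary rational polytope. Such a sum has a $p$-adic expansion in cyclotomic multiple harmonic sums. We show that the same expansion, read with symmetric multiple zeta values, computes the sum of the conical zeta values at the vertices of the polytope, modulo $2\pi i$. This applies to the truncated Witten zeta values of every simple Lie algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Lattice sums}
In this paper a \emph{polytope} is the relative interior of the convex hull of finitely many points of $\Q^d$. A \emph{cone} is the relative interior of a rational polyhedral cone, and it may contain lines.

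\begin{definition}\label{deflat}
A \emph{lattice sum} of \emph{weight} $w\geq1$ is a sequence
\begin{equation}\label{eqlat}
S_N=\sum_{x\in NP\cap\Z^d}\frac{\chi(x)}{L_1(x,N)\cdots L_w(x,N)}.
\end{equation}
Here $P\subset\R^d$ is a polytope, $\chi$ is a character of $\Z^d$ of finite order, and the $L_j$ are linear forms with integer coefficients, not necessarily distinct, such that
\begin{itemize}
\item[(a)] $L_j(x,1)\notin\Z$ for all $j$ and all $x\in P$, and
\item[(b)] the functions $L_j(\,\cdot\,,1)$ separate the points of $P$.
\end{itemize}
\end{definition}

Condition (a) makes $S_p$ $p$-integral for every prime $p$. We are interested in the congruences satisfied by $S_p$ modulo powers of $p$.

\subsubsection{Multiple harmonic sums}
An \emph{index} is a list $\bs=(k_1,\ldots,k_r;\xi_1,\ldots,\xi_r)$ of positive integers $k_j$ and roots of unity $\xi_j$. It has weight $|\bs|=k_1+\cdots+k_r$, and it has \emph{level} $D$ if all $\xi_j$ lie in $\mu_D$. The basic lattice sums are the \emph{cyclotomic multiple harmonic sums}
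\[
H_N(\bs):=\sum_{0<n_1<\cdots<n_r<N}\frac{\xi_1^{n_1}\cdots\xi_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
In level $1$ or $2$ we drop the $\xi_j$, writing $\overline{k_j}$ when $\xi_j=-1$.

If $(k_r,\xi_r)\neq(1,1)$, then $H_N(\bs)$ tends to a \emph{cyclotomic multiple zeta value} $\zeta(\bs)$. For the other indices we define $\zeta(\bs)$ by shuffle regularization with $\zeta(1)=0$, and we put $\zeta(\varnothing)=1$. Let $K=\Q(\mu_\infty)$, and let $\cZ_w$ be the $K$-span of the values of weight $w$. We have $\cZ_w\cZ_{w'}\subset\cZ_{w+w'}$, and $\cZ_1$ contains $2\pi i$ and the logarithms of the positive rationals.

A power series $\sum c_bt^b$ has \emph{weight} $w$ if $c_b\in\cZ_{w+b}$ for all $b$. Two numbers or series of weight $w$ are \emph{congruent modulo $2\pi i$} if their difference is $2\pi i$ times one of weight $w-1$.

\subsubsection{Symmetric values}
For $\alpha\in\Zh^\times$, the \emph{$t$-adic symmetric value} of $\bs$ is
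\begin{multline}\label{eqsym}
\zeta^\alpha(\bs;t):=\sum_{m=0}^r(\xi_{m+1}\cdots\xi_r)^\alpha\,\zeta(k_1,\ldots,k_m;\xi_1,\ldots,\xi_m)\\
\times\sum_{l_{m+1},\ldots,l_r\geq0}\ \prod_{j>m}(-1)^{k_j}\binom{k_j+l_j-1}{l_j}t^{l_j}\\
\times\zeta(k_r+l_r,\ldots,k_{m+1}+l_{m+1};\xi_r^{-1},\ldots,\xi_{m+1}^{-1}).
\end{multline}
Kaneko and Zagier \cite{KZ} conjectured in level $1$ that the residues $H_p(\bs)\bmod p$, for large $p$, satisfy the same linear relations as the numbers $\zeta^\alpha(\bs;0)$ modulo $\zeta(2)$. In level $D$ one takes the primes $p\equiv\alpha\bmod D$ and works modulo $2\pi i$ (see \cite{SZ} and \cite[Conjecture 6.1]{Tas}). The refined form of the conjecture treats all powers of $p$ at once, with $p$ corresponding to $t$ (see \cite{Jar,OSY}).

It is natural to ask whether the correspondence extends to all lattice sums. Can $S_p$ always be expressed through the $H_p(\bs)$? If so, which complex number corresponds to it? Both questions have been answered for Mordell--Tornheim sums and for sums attached to rooted trees (see Section \ref{ssrel}). We know of no treatment of the general case.

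\subsection{Results}
We answer both questions for every lattice sum. For $v\in\Q^d$, let
\[
T_v:=\{y\in\R^d:\ v+\eps y\in P\text{ for all small }\eps>0\}
\]
be the tangent cone of $P$ at $v$. Define the \emph{vertex sum}
\begin{equation}\label{eqvert}
S^\alpha(t):=\sum_{v\text{ vertex of }P}\ \sum_{\substack{y\in T_v\cap\Q^d\\ y+\alpha v\in\Zh^d}}\frac{\chi(y+\alpha v)}{L_1(y+tv,t)\cdots L_w(y+tv,t)}.
\end{equation}
Here $y$ runs over a coset of $\Z^d$, and one may think of $\alpha$ as an integer prime to the denominators of the vertices. No factor vanishes at $t=0$, and we expand each term as a power series in $t$. The coefficients of the inner sum are conical zeta values. Those that do not converge absolutely are regularized as in Definition \ref{defreg}.

\begin{theorem}\label{thmain}
Let $S_N$ be a lattice sum of weight $w$. There is an integer $D\geq1$ with the following property. For each $\alpha\in\Zh^\times$ there are computable coefficients $c_\bs\in\Z[1/D,\mu_D]$, indexed by the $\bs$ of level $D$ and weight at least $w$, such that:
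\begin{enumerate}
\item for every prime $p\equiv\alpha\bmod D$, we have in $\Z_p\otimes\Z[\mu_D]$
\[
S_p=\sum_{\bs}c_\bs\,p^{|\bs|-w}H_p(\bs);
\]
\item with the same coefficients,
\[
S^\alpha(t)\equiv\sum_{\bs}c_\bs\,t^{|\bs|-w}\zeta^\alpha(\bs;t)\mod 2\pi i.
\]
\end{enumerate}
\end{theorem}

Part (1) is a finite analogue of Terasoma's theorem \cite{Ter} that conical zeta values are combinations of cyclotomic multiple zeta values. It places every lattice sum in the cyclotomic analogue of Rosen's MHS algebra \cite{Ros}. Part (2) resembles Brion's formula \cite{Bri}, which recovers the lattice points of a polytope from the cones at its vertices.

The theorem is unconditional. It does not prove the Kaneko--Zagier conjecture, but its constant terms show that the conjecture for all lattice sums follows from the conjecture for multiple harmonic sums.

\begin{corollary}
Assume the Kaneko--Zagier conjecture in every level, and fix $\alpha\in\Zh^\times$. For a $K$-linear combination of lattice sums of the same weight, the following are equivalent.
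\begin{itemize}
\item For some $D$, it vanishes modulo $p$ at $N=p$ for all large primes $p\equiv\alpha\bmod D$.
\item The same combination of the numbers $S^\alpha(0)$ vanishes modulo $2\pi i$.
\end{itemize}
\end{corollary}

\subsection{Outline}
Section \ref{secex} works through an example and summarizes the method. Section \ref{seccone} decomposes rational functions on cones. Section \ref{secpoly} does the same for polytopes and proves part (1) of Theorem \ref{thmain}. Section \ref{secreg} sets up the regularization, and Section \ref{secvert} proves part (2). Section \ref{secroot} treats root systems.

\subsection{Related work}\label{ssrel}
Kamano \cite{Kam} reduced finite Mordell--Tornheim sums to multiple harmonic sums, and Ono \cite{Ono} did the same for $2$-colored rooted trees. The symmetric counterparts are due to Bachmann, Takeyama, and Tasaka \cite{BTT}, and to Ono, Seki, and Yamamoto \cite{OSY}. Those results hold modulo $\zeta(2)$ in the algebra of level $1$. Our congruences allow $2\pi i$ times a value of any level, so in those special cases they are less precise. Komori \cite{Kom} and Ono and Yamamoto \cite{OY} treat indices with non-positive entries, which we do not consider.

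Subdivisions and partial fractions have been used for infinite sums over cones by Terasoma \cite{Ter}, by Anzai and Sumino \cite{AS}, and by Guo, Paycha, and Zhang \cite{GPZ}. On the conjecture itself, Seki \cite{Sek} recently derived the refined form in level $1$ from the dimension and direct-sum conjectures.

\section{An example}\label{secex}

\subsection{A triangle}
Let $B_n$ denote the Bernoulli numbers.

\begin{congruence}
For all primes $p\geq5$,
\[
\sum_{\substack{0<x_1<x_2\\x_1+x_2<p}}\frac1{x_1x_2(x_1+x_2)}\equiv\frac32B_{p-3}\mod p.
\]
\end{congruence}

\begin{proof}
With $n=x_1+x_2$, the summand is $n^{-2}(1/x_1+1/x_2)$. For fixed $n$, the numbers $x_1$ and $x_2$ together run through the integers in $(0,n)$ other than $n/2$. So the sum equals
\begin{equation}\label{eqtri}
H_p(1,2)-H_p(3)-H_p(\overline3).
\end{equation}
It is well known that these three sums are congruent to $B_{p-3}$, $0$, and $-\frac12B_{p-3}$.
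\end{proof}

The symmetric values of the three indices at $t=0$ are $3\zeta(3)$, $0$, and $-\frac32\zeta(3)$. Thus \eqref{eqtri} corresponds to $\frac92\zeta(3)$. We compare this with the vertex sum. The vertices $(0,0)$ and $(0,1)$ contribute
\[
\sum_{0<y_1<y_2}\frac1{y_1y_2(y_1+y_2)}=\frac34\zeta(3),\qquad \sum_{y_1,n>0}\frac1{y_1n(y_1+n)}=2\zeta(3).
\]
At the vertex $(\frac12,\frac12)$ the $y_j$ are half-integers. Putting $m=y_2-y_1$ and $n=-y_1-y_2$, we get
\[
\sum_{\substack{m,n>0\\m+n\text{ odd}}}\frac4{n(m^2-n^2)}=\sum_{\substack{n>0\\ n\text{ odd}}}\frac2{n^3}=\frac74\zeta(3).
\]
The total is $\frac92\zeta(3)$, as Theorem \ref{thmain} predicts.

\subsection{Summary of the method}
We write the summand of \eqref{eqlat} as a series of summands of multiple harmonic sums, each supported on its own simplex. This is an identity of functions. It remains true when $\Z$ is replaced by an ordered group containing an infinitely large element $t$.

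Summing over $\Z^d$ gives part (1). Summing over the larger group gives one conical sum for each rational point of the closed polytope. The points that are not vertices contribute multiples of $2\pi i$, and what remains is part (2). The simplices can give divergent sums even when \eqref{eqvert} converges, so we need one regularization that suits all of them.

\section{Cones}\label{seccone}

A \emph{flag} is a non-zero rational subspace $W'\subset\R^d$ with rational linear coordinates $h_1,\ldots,h_r$. We call $h_r$ its \emph{top form}. A \emph{flag function} equals $h_1^{-k_1}\cdots h_r^{-k_r}$ on
\[
\{y\in W':0<h_1(y)<\cdots<h_r(y)\}
\]
and vanishes elsewhere. All $k_j$ are positive, and the weight is $\sum k_j$.

\begin{proposition}\label{propcone}
Let $C$ be a cone with span $W\neq0$, and let $h$ be a rational linear form that is positive on $\overline C\setminus\{0\}$. Let $\lambda_1,\ldots,\lambda_m$ be rational linear forms that span $W^*$ and have no zero on $C$. For all $k_1,\ldots,k_m\geq1$, the function
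\[
1_C\cdot\lambda_1^{-k_1}\cdots\lambda_m^{-k_m}
\]
is a $\Q$-linear combination of flag functions of weight $\sum k_j$, on subspaces of $W$, with top form $h$. The flags, and the primes in the denominators of the coefficients, belong to finite sets that do not depend on the $k_j$.
\end{proposition}

\begin{proof}
We induct on $\dim W$. If $\dim W=1$, each $\lambda_j$ is a multiple of $h$ on $W$ and there is nothing to prove. Assume $\dim W\geq2$.

\emph{Partial fractions.} Put $\lambda_0=h$, and consider a monomial $\prod_{j\geq0}\lambda_j^{-k_j}$. Suppose there is a linear relation on $W$ between $\lambda_0$ and the forms that occur in the monomial. Write it as $\lambda_l=\sum_{j>l}c_j\lambda_j$, and multiply the monomial by $\sum c_j\lambda_j/\lambda_l=1$. Each resulting monomial has the same weight and a smaller value of $\sum jk_j$. Its forms still span $W^*$, because a form that disappears is a combination of the others in the relation.

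This process terminates, so it suffices to treat
\[
h^{-k_0}g,\qquad g=\prod_{j\in J}\lambda_j^{-k_j},
\]
where $h$ and the $\lambda_j$, $j\in J$, are a basis of $W^*$ and all exponents are positive. Let $v\in W$ be the vector with $h(v)=1$ and $\lambda_j(v)=0$ for $j\in J$. Then $g$ is invariant under translation by $\R v$.

\emph{Pyramids.} The polytope $Q=C\cap\{h=1\}$ is open in $W\cap\{h=1\}$. It does not contain $v$, since $J\neq\varnothing$. Let $\cF^+$ be the set of relatively open proper faces $F$ of $Q$ such that $v$ strictly satisfies every facet inequality that is an equality on $F$. Let $\cF^-$ be the set of those for which $v$ strictly violates every such inequality.

A ray from $v$ that meets $Q$ does so in an open interval. The far endpoints of these intervals fill out the faces in $\cF^+$. The near endpoints other than $v$ fill out the faces in $\cF^-$. Writing $vF$ for the union of the open segments from $v$ to $F$, we obtain
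\begin{equation}\label{eqpyr}
1_Q=\sum_{F\in\cF^+}1_{vF}-\sum_{F\in\cF^-}(1_{vF}+1_F).
\end{equation}
The same identity holds for the cones over these polytopes.

Fix $F\in\cF^\pm$, and let $C_F$ be the cone over $F$. Its span $W_F$ does not contain $v$, so the $\lambda_j$, $j\in J$, span $W_F^*$. They have no zero on $F$, because they vanish at $v$ and each ray from $v$ through $F$ meets $Q$. By induction, $1_{C_F}g$ is a combination of flag functions with top form $h$. Hence so is $1_{C_F}h^{-k_0}g$.

The cone over $vF$ consists of the points $y=y'+\nu v$ with $y'\in C_F$ and $\nu>0$. We have $g(y)=g(y')$, and $\nu>0$ means $h(y')<h(y)$. So a flag $h_1,\ldots,h_r$ on $W'\subset W_F$, with $h_r=h$, gives the flag
\[
h_1(y'),\ \ldots,\ h_r(y'),\ h(y)
\]
on $W'\oplus\R v$. These flags express $h^{-k_0}g$ on the cone over $vF$.

Only finitely many relations, sets $J$, and faces can arise, which gives the last assertion.
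\end{proof}

\section{Polytopes}\label{secpoly}

\subsection{Two models}
We work in two settings at once. Each consists of an ordered group $G$, an element $N\in G$, and a complete discrete valuation ring $R\supset G$ with uniformizer $N$.
\begin{itemize}
\item In the \emph{finite model}, $G=\Z$, $N=p$, and $R=\Z_p$.
\item In the \emph{symmetric model}, $N=t$, $R=\Q[[t]]$, and
\[
G=\{vt+y:\ v,y\in\Q,\ \alpha v+y\in\Zh\}.
\]
\end{itemize}
In the symmetric model, an inequality or a condition such as $x\in NP$ is understood to hold for all large real $t$. This extends Kontsevich's description of symmetric values by means of the order $1<2<\cdots<-2<-1$ (see \cite{KZ,OSY}).

In both models
\begin{equation}\label{eqNR}
G\cap NR=N\Z.
\end{equation}
For the symmetric model this holds because $\alpha$ is a unit. Let $M$ be a rational linear form, and choose an integer $q\geq1$ such that $qM$ has integer coefficients. In the finite model, assume $p\nmid q$. For $x\in G^d$, \eqref{eqNR} gives
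\begin{equation}\label{equnit}
M(x,N)\notin R^\times\iff qM(x,N)\in N\Z.
\end{equation}

\begin{definition}
Let $P$ be a polytope, and let $L_1,\ldots,L_w$, with $w\geq1$, be rational linear forms satisfying condition (b) of Definition \ref{deflat}. The associated \emph{term} of weight $w$ is the function $G^d\to R$ given by
\[
x\mapsto L_1(x,N)^{-1}\cdots L_w(x,N)^{-1}
\]
if $x\in NP$ and all $L_j(x,N)$ are units, and by $0$ otherwise. Its \emph{dimension} is $\dim P$.

A term is \emph{regular} if its forms have integer coefficients and satisfy condition (a). It is \emph{standard} if its distinct forms $n_1,\ldots,n_r$ have integer coefficients and are coordinates on the affine span of $P$, and $NP$ is defined in its affine span by $0<n_1<\cdots<n_r<N$.
\end{definition}

Standard terms are regular. For a regular term, \eqref{equnit} shows that the $L_j(x,N)$ are units for all $x\in NP\cap G^d$. In particular, no factor in \eqref{eqvert} vanishes at $t=0$.

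\subsection{Expansion in standard terms}

\begin{proposition}\label{proppoly}
Every term $\phi$ of weight $w$ has an expansion
\begin{equation}\label{eqexp}
\phi=\sum_{b\geq0}N^b\sigma_b,
\end{equation}
where $\sigma_b$ is a $\Z[1/D]$-linear combination of standard terms of weight $w+b$. The same expansion holds in every symmetric model, and in the finite model for all $p\nmid D$. Only finitely many simplices and forms occur. These, and the integer $D$, depend only on the polytope and the set of forms of $\phi$, not on the multiplicities of the forms.
\end{proposition}

\begin{proof}
We induct on the dimension of the polytope $P$. If $P$ is a point, every $L_j(x,N)$ is a multiple of $N$ on $NP$, so $\phi=0$. Assume $\dim P\geq1$, and let $W$ be the direction space of $P$.

Call a function \emph{negligible} if it is a combination of terms of dimension less than $\dim P$. These are covered by induction. Suppose $M(\,\cdot\,,1)$ is not constant on $P$. By \eqref{equnit}, the locus where $M$ is not a unit is given by parallel rational hyperplanes, finitely many of which meet any bounded set. So the restriction to this locus of any term supported in the affine span of $P$ is negligible.

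\emph{Step 1.} Choose a rational point $v\in P$ and put $y=x-Nv$. With $\lambda_j=L_j(\,\cdot\,,0)$, we have
\[
L_j(x,N)=\lambda_j(y)+NL_j(v,1).
\]
Thus $L_j(x,N)$ is a unit exactly when $\lambda_j(y)$ is. Expanding in powers of $N$, we may assume that the forms of $\phi$ are the $\lambda_j(y)$. We may also assume that none vanishes identically on $W$, since otherwise $\phi=0$.

Cut $P-v$ by the cones over its faces and by the hyperplanes $\lambda_j=0$. Up to negligible functions, we may then assume that $NP$ is given by
\[
y\in C,\qquad h(y)<N,
\]
where $C$ is open in $W$, and $C$, $h$, and the $\lambda_j$ are as in Proposition \ref{propcone}.

\emph{Step 2.} Multiply the identity of Proposition \ref{propcone} by the indicator of $h(y)<N$. This expresses $\prod\lambda_j(y)^{-1}$ on $NP$ as a combination of functions
\begin{equation}\label{eqpiece}
\prod_j h_j(y)^{-k_j}\quad\text{on}\quad\{y\in W':0<h_1(y)<\cdots<h_r(y)<N\}.
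\end{equation}
The identity holds for real $y$ and $N$. It therefore holds on $G^d$ in the fraction field of $R$; for the symmetric model, substitute all large real values of $t$.

Extend the $h_j$ to rational forms on $\R^d$. Let $\psi$ be the same combination of the terms associated with \eqref{eqpiece}. Then $\phi=\psi$ at every point where all the $\lambda_j(y)$ and $h_j(y)$ are units. None of these forms is constant on $P$, so $\phi-\psi$ is negligible. It remains to treat a term \eqref{eqpiece} with $W'=W$.

\emph{Step 3.} We split the range into blocks of length $N$, as is done for multiple harmonic sums in \cite[Section 7]{Ros}. Choose $q$ such that all the forms $qh_j(x-Nv)$ have integer coefficients. On the support of the term, we can write
\[
qh_j=m_jN+n_j,\qquad 0<n_j<N,
\]
with integers $0\leq m_1\leq\cdots\leq m_r<q$. Cut the simplex according to the values of the $m_j$, and expand $(m_jN+n_j)^{-k_j}$ in powers of $N$. Cut again according to the order of $n_1,\ldots,n_r$. The pieces where two $n_j$ agree are negligible, and the others are standard.

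In each expansion, a factor $N^b$ comes with an increase of $b$ in the weight. The polytopes, forms, and prime denominators in the three steps come from finite sets that do not depend on the multiplicities. Together with the inductive hypothesis, this proves the remaining assertions.
\end{proof}

\subsection{The finite sum}

\begin{proof}[Proof of Theorem \ref{thmain}\,(1)]
Let $\phi$ be the regular term defined by $P$ and $L_1,\ldots,L_w$, so that $S_p=\sum_{x\in\Z^d}\chi(x)\phi(x)$. Expand $\phi$ by \eqref{eqexp}.

Let $\sigma=\prod n_j^{-k_j}$ be one of the standard terms. On its affine span we can write
\begin{equation}\label{eqcoord}
x=Nu_0+n_1u_1+\cdots+n_ru_r,\qquad u_j\in\Q^d,
\end{equation}
where $u_1,\ldots,u_r$ are linearly independent. If $x\in G^d$, then all $n_j$ lie in $G$.

Consider the function of $(N,n_1,\ldots,n_r)\in\Z^{r+1}$ that equals $\chi(x)$ when \eqref{eqcoord} is integral and $0$ otherwise. It is periodic. Enlarge $D$ so that it is a period for each of the finitely many simplices. For $N\equiv\alpha\bmod D$, the function then has a finite Fourier expansion
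\begin{equation}\label{eqfour}
\sum_{\xi\in\mu_D^r}\rho_\xi\,\xi_1^{n_1}\cdots\xi_r^{n_r},\qquad\rho_\xi\in\Z[1/D,\mu_D].
\end{equation}
For $p\equiv\alpha\bmod D$ we conclude that
\begin{equation}\label{eqstdfin}
\sum_{x\in\Z^d}\chi(x)\sigma(x)=\sum_\xi\rho_\xi\,H_p(k_1,\ldots,k_r;\xi).
\end{equation}
Substituting into \eqref{eqexp} and collecting equal indices defines the $c_\bs$ and proves (1). Every step is constructive.
\end{proof}

\section{Regularized sums}\label{secreg}

\subsection{Multiple polylogarithms}
Let $I(c_0;c_1,\ldots,c_n;c_{n+1})$ denote the iterated integral of $dz/(z-c_1),\ldots,dz/(z-c_n)$ along a path from $c_0$ to $c_{n+1}$. Divergent integrals are regularized with tangential base points. We use the usual formulas for composition and reversal of paths and for shuffle products (see \cite[Section 2]{Gon}). Along the straight path,
\begin{equation}\label{eqli}
\begin{split}
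\Li_{k_1,\ldots,k_r}(z_1,\ldots,z_r)&:=\sum_{0<n_1<\cdots<n_r}\prod_j\frac{z_j^{n_j}}{n_j^{k_j}}\\
&\phantom{:}=(-1)^rI(0;c_1,0^{k_1-1},\ldots,c_r,0^{k_r-1};1),
\end{split}
\end{equation}
where $c_j=(z_j\cdots z_r)^{-1}$. We call the products $z_j\cdots z_r$ the \emph{tails}. The integral extends $\Li$ continuously to the set where all tails lie in the closed unit disc and differ from $1$.

Let $\cE_w$ be the space of functions of small $\eps>0$ of the form
\[
\sum_{l=0}^wc_l(\log\eps)^l+O(\eps|\log\eps|^A),\qquad c_l\in\cZ_{w-l},
\]
for some $A$, and write $\CT$ for the constant term $c_0$. We have $\cE_w\cE_{w'}\subset\cE_{w+w'}$, and $\CT$ is multiplicative.

\begin{lemma}\label{lemasy}
Let $z_j=\xi_je^{i\eps a_j}$, where the $\xi_j$ are roots of unity and the $a_j$ are rational. Assume $a_j+\cdots+a_r\neq0$ for all $j$. Then $\Li_{k_1,\ldots,k_r}(z_1,\ldots,z_r)$ lies in $\cE_w$, where $w=\sum k_j$.
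\end{lemma}

\begin{proof}
Rescaling $\eps$ by a positive rational preserves $\cE_w$, so we may assume that the $a_j$ are integers. Put $z=e^{i\eps}$. Choose a small positive $\eps_0\in2\pi\Q$ such that no non-constant product of consecutive $z_j$ equals $1$ for $0<\eps\leq\eps_0$.

We claim that on this arc the function is a finite sum of products
\[
c\cdot I(e^{i\eps_0};c_1,\ldots,c_l;z),
\]
where $c\in\cZ_{w-l}$ and each $c_j$ is $0$ or a root of unity off the arc. Indeed, its value at $\eps_0$ lies in $\cZ_w$. Its differential is an integral combination of polylogarithms of weight $w-1$ times the forms $d\log z_j$ and $d\log(1-z_j)$ with $a_j\neq0$. The arguments of these polylogarithms are products of consecutive $z_j$, and their tails are among the original tails. The forms are integral combinations of $dz/z$ and $dz/(z-\eta)$, with $\eta\in\mu_\infty$. The claim follows by induction on $w$.

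Now deform the arc inside the unit disc. We go along a radius to $0$, turn through the angle $\eps_0$, follow the radius to $1$, and then go to $z$. The two radii contribute regularized cyclotomic multiple zeta values, and the turn contributes powers of $i\eps_0\in\cZ_1$. Up to the allowed error, the last piece contributes powers of
\[
\log(1-z)=\log\eps-\pi i/2+O(\eps).
\]
So each integral of length $l$ lies in $\cE_l$.
\end{proof}

\subsection{Summation over cones}
A \emph{conical function} of weight $w$ is a function on $\Q^d$ that equals $(\lambda_1\cdots\lambda_w)^{-1}$ on $C\cap\Lambda$ and vanishes elsewhere. Here $C$ is a cone with span $W$, and $\Lambda$ is a coset of a full lattice in $\Q^d$. The $\lambda_j$ are rational linear forms that span $W^*$ and have no zero on $C\cap\Lambda$.

\begin{lemma}\label{lemfour}
Let $F$ be a $K$-linear combination of conical functions of weight $w$. Then $F$ is square summable. Its Fourier series
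\[
\widehat F(\theta)=\sum_yF(y)e^{i\theta\cdot y}
\]
is represented by a continuous function for small $\theta$ outside finitely many rational linear hyperplanes. For $a\in\Q^d$ outside these hyperplanes, $\widehat F(\eps a)\in\cE_w$.
\end{lemma}

\begin{proof}
We may assume that $F$ is a single conical function and that $W\neq0$. Cut $C$ by the hyperplanes $\lambda_j=0$. The pieces inside these hyperplanes do not meet $\Lambda$. On each other piece, apply Proposition \ref{propcone} with $h=\sum|\lambda_j|$.

For each flag, multiply the coordinates by a common positive integer so that they take integer values $n_1,\ldots,n_r$ on $\Lambda\cap W'$. Membership in $\Lambda$ is a periodic condition on the $n_j$, which we expand in characters. Thus $F$ is a combination of functions
\[
n_1u_1+\cdots+n_ru_r\mapsto\prod_j\xi_j^{n_j}n_j^{-k_j}\qquad(0<n_1<\cdots<n_r),
\]
with $u_1,\ldots,u_r\in\Q^d$ linearly independent. These are square summable. Insert a factor $\tau^{n_r}$ and let $\tau\to1^-$. This shows that the Fourier series agrees almost everywhere with
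\[
\Li_{k_1,\ldots,k_r}(\xi_1e^{i\theta\cdot u_1},\ldots,\xi_re^{i\theta\cdot u_r}).
\]
This function is continuous for small $\theta$ off the hyperplanes $\theta\cdot(u_j+\cdots+u_r)=0$. Now apply Lemma \ref{lemasy}.
\end{proof}

\begin{definition}\label{defreg}
The \emph{regularized sum} of $F$ in the direction $a$ is
\[
\Sigma_aF:=\CT\widehat F(\eps a)\in\cZ_w.
\]
For power series in $t$ we apply $\Sigma_a$ to each coefficient. In \eqref{eqvert} the same $a$ is used at all vertices.
\end{definition}

Assertions about $\Sigma_a$ are made for \emph{generic} $a$, meaning that for each coefficient finitely many hyperplanes are excluded. The map $\Sigma_a$ is linear. If $F$ is absolutely summable, then $\widehat F$ is continuous at $0$, so $\Sigma_aF$ is the ordinary sum. Theorem \ref{thmain} shows in particular that $S^\alpha(t)$ modulo $2\pi i$ does not depend on the generic direction.

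\begin{lemma}\label{lemline}
Let $F$ be a conical function of weight $w$ whose cone is invariant under translation by a rational line $\R u$. Then $\Sigma_aF\in2\pi i\,\cZ_{w-1}$ for generic $a$.
\end{lemma}

\begin{proof}
Since the forms span $W^*$, some of them are non-zero at $u$. Rescale these so that $\lambda_j(u)=1$, and cut $C$ by the hyperplanes on which two of them agree. The pieces are still invariant under $\R u$. So we may assume that the difference of any two such forms vanishes either everywhere or nowhere on $C$.

Take partial fractions in the direction $u$. This writes $F$ as a combination of functions $\lambda^{-l}g$ on $C\cap\Lambda$. Here $l\geq1$, and $\lambda$ is one of the forms with $\lambda(u)=1$. The function $1/g$ is a product of $w-l$ forms that vanish at $u$ and have no zero on $C\cap\Lambda$. Together with $\lambda$, these forms span $W^*$.

Write $y=\nu u+y'$ with $\nu=\lambda(y)$, so that $C=\R u+C'$ for a cone $C'\subset\ker\lambda$. The coset $\Lambda$ is a finite disjoint union of sets
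\[
\{\nu u+y':\ \nu\in q(\beta+\Z),\ y'\in\Lambda'\},
\]
where $q,\beta\in\Q$ and $\Lambda'$ is a lattice coset in $\ker\lambda$. If such a set meets $C$, then $\beta\notin\Z$, because $\lambda$ has no zero on $C\cap\Lambda$.

On this set the Fourier series is a product. One factor is the Fourier series of $g$ on $C'\cap\Lambda'$, which lies in $\cE_{w-l}$ by Lemma \ref{lemfour}. The other is $q^{-l}$ times
\[
\sum_{n\in\Z}\frac{e^{i\tau(n+\beta)}}{(n+\beta)^l},\qquad\tau=\eps q\,(a\cdot u).
\]
Changing the signs of $q$ and $\beta$ if necessary, assume $\tau>0$. For $l=1$ and $0<\tau<2\pi$, the series equals $2\pi i/(1-e^{-2\pi i\beta})$. For $l\geq2$ it is therefore a polynomial in $\tau$, with constant term $\sum(n+\beta)^{-l}\in(2\pi i)^lK$. The lemma follows.
\end{proof}

\subsection{The simplex}
The regularized sum at a single vertex depends on $a$, even modulo $2\pi i$. The next lemma shows that for a simplex the dependence cancels. Its proof uses Hirose's description of symmetric values as integrals over a loop \cite{Hir}.

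\begin{lemma}\label{lemloop}
Let $\bs=(k_1,\ldots,k_r;\xi_1,\ldots,\xi_r)$ be an index. Put $z_j=\xi_je^{i\eps a_j}$, where the $a_j$ are rational and no sum of consecutive $a_j$ is zero. Let $Z(\eps)$ be obtained from \eqref{eqsym} by replacing the two zeta values with
\[
\Li_{k_1,\ldots,k_m}(z_1,\ldots,z_m),\qquad\Li_{k_r+l_r,\ldots,k_{m+1}+l_{m+1}}(z_r^{-1},\ldots,z_{m+1}^{-1}).
\]
Then $\CT Z\equiv\zeta^\alpha(\bs;t)\bmod2\pi i$.
\end{lemma}

\begin{proof}
Put $s_m=z_1\cdots z_m$ and $\eta_m=\xi_1\cdots\xi_m$ for $0\leq m\leq r$. The $s_m$ are distinct for small $\eps>0$, and $s_m\to\eta_m$. Fix $l\geq0$ and consider the word
\[
\bw=(s_0,0^{k_1-1},s_1,\ldots,0^{k_r-1},s_r,0^l),
\]
of length $n=|\bs|+l+1$. For a block of consecutive letters $\bu=(\bu',s_m,\bu'')$ of $\bw$, define
\[
A_m(\bu):=I(0;\bu';s_m)\,I(s_m;\bu'';0).
\]
We integrate along the radius and use the tangent vector $\eta_m$ at $0$. Thus $I(0;0;s_m)=\log(s_m/\eta_m)=O(\eps)$.

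For non-zero $c_1,\ldots,c_q$, the shuffle product gives
\begin{multline*}
I(0;0^l,c_1,0^{e_1-1},\ldots,c_q,0^{e_q-1};s_m)\\
=(-1)^l\sum_{l_1+\cdots+l_q=l}\ \prod_j\binom{e_j+l_j-1}{l_j}\\
\times I(0;c_1,0^{e_1+l_1-1},\ldots,c_q,0^{e_q+l_q-1};s_m),
\end{multline*}
up to terms with a factor $I(0;0;s_m)$. Combine this with reversal of paths, \eqref{eqli}, and Lemma \ref{lemasy}. We find that $A_m(\bu)\in\cE_{n'-1}$ when $\bu$ has length $n'$, and that the coefficient of $t^l$ in $\CT Z$ is
\[
(-1)^r\sum_{m=0}^r(\eta_r/\eta_m)^\alpha\,\CT A_m(\bw).
\]
Define $A_m^0(\bw)$ in the same way at $\eps=0$, using the tangent vector $-\eta_m$ at $\eta_m$. The same computation gives the coefficient of $t^l$ in $\zeta^\alpha(\bs;t)$, with $A^0_m(\bw)$ in place of $\CT A_m(\bw)$. It therefore suffices to prove, for each root of unity $\eta$, that
\begin{equation}\label{eqcluster}
\sum_{\eta_m=\eta}\CT A_m(\bw)\equiv\sum_{\eta_m=\eta}A^0_m(\bw)\mod2\pi i.
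\end{equation}

Let $\gamma$ be the loop that leaves $0$ with tangent vector $\eta$, follows the radius, goes once counterclockwise around a small fixed circle about $\eta$, and returns. The non-zero letters of $\bw$ stay away from $\gamma$. Hence the integral $I_\gamma(\bw)$ is analytic in $\eps$ at $0$.

At $\eps=0$, shrink the circle. It contributes $(2\pi i)^j/j!$ on a block of $j$ letters $\eta$, and $0$ on any other block. The composition formula gives
\[
I_\gamma(\bw)\big|_{\eps=0}\in2\pi i\sum_{\eta_m=\eta}A_m^0(\bw)+(2\pi i)^2\cZ_{n-2}.
\]

For small $\eps>0$, the loop $\gamma$ is homotopic to a product of radial loops $\gamma_m$, one around each $s_m$ with $\eta_m=\eta$. The letter $s_m$ occurs only once in $\bw$. So the integral over $\gamma_m$ of a non-empty block $\bu$ is $2\pi i\,A_m(\bu)$ if $\bu$ contains $s_m$, and $0$ otherwise. The composition formula now gives
\[
I_\gamma(\bw)\in2\pi i\sum_{\eta_m=\eta}A_m(\bw)+(2\pi i)^2\cE_{n-2}.
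\]
Taking constant terms and comparing the two expressions proves \eqref{eqcluster}.
\end{proof}

\section{The vertex sum}\label{secvert}

\begin{proof}[Proof of Theorem \ref{thmain}\,(2)]
We work in the symmetric model. For a function $\psi:G^d\to\Q[[t]]$ and a point $v\in\Q^d$, define
\[
\psi_v(y):=\begin{cases}\chi(y+\alpha v)\,\psi(tv+y)&\text{if }y+\alpha v\in\Zh^d,\\0&\text{for all other }y\in\Q^d.\end{cases}
\]

Suppose $\psi$ is a regular term of weight $w'$ with polytope $P'$. The point $tv+y$ lies in $tP'$ exactly when $y$ lies in the tangent cone of $P'$ at $v$. The forms of $\psi$ are units at all such points of $G^d$. So the coefficient of $t^b$ in $\psi_v$ is a combination of conical functions of weight $w'+b$ on that cone. Put
\[
B(\psi):=\sum_{v\text{ vertex of }P'}\Sigma_a\psi_v.
\]
If $v$ is not a vertex, the tangent cone is empty or invariant under a rational line. By Lemma \ref{lemline}, for any finite set $V\subset\Q^d$ containing the vertices,
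\begin{equation}\label{eqV}
B(\psi)\equiv\sum_{v\in V}\Sigma_a\psi_v\mod2\pi i.
\end{equation}

Let $\phi$ be the term defining $S_N$, so that $B(\phi)=S^\alpha(t)$. Take $V$ to consist of the vertices of $P$ and of the finitely many simplices in \eqref{eqexp}. The right side of \eqref{eqV} is linear in $\psi$ and commutes with multiplication by $t$. Only finitely many standard terms contribute to a given power of $t$. Extending $B$ linearly to the combinations $\sigma_b$, we get
\begin{equation}\label{eqBsum}
S^\alpha(t)\equiv\sum_{b\geq0}t^bB(\sigma_b)\mod2\pi i.
\end{equation}

It remains to compute $B(\sigma)$ for a standard term $\sigma=\prod n_j^{-k_j}$. In the notation of \eqref{eqcoord}, its vertices are
\[
v_m=u_0+u_{m+1}+\cdots+u_r,\qquad0\leq m\leq r.
\]
The points $tv_m+y$ of its support have $y=\sum y_ju_j$, where the $y_j$ are integers with
\[
0<y_1<\cdots<y_m,\qquad y_{m+1}<\cdots<y_r<0.
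\]
Here $n_j=y_j$ for $j\leq m$, and $n_j=t+y_j$ for $j>m$. The vector $y+\alpha v_m$ is obtained from \eqref{eqcoord} by replacing $t$ with $\alpha$. So by \eqref{eqfour},
\[
\sigma_{v_m}(y)=\sum_\xi\rho_\xi\,(\xi_{m+1}\cdots\xi_r)^\alpha\prod_{j\leq m}\frac{\xi_j^{y_j}}{y_j^{k_j}}\prod_{j>m}\frac{\xi_j^{y_j}}{(t+y_j)^{k_j}}
\]
for all such integers $y_j$.

Expand in $t$, take Fourier series at $\theta=\eps a$, and sum over $m$. The factor multiplying $\rho_\xi$ is the series $Z(\eps)$ of Lemma \ref{lemloop}, with $a_j=a\cdot u_j$. The $u_j$ are linearly independent, so the hypothesis of that lemma holds for generic $a$. Hence
\[
B(\sigma)\equiv\sum_\xi\rho_\xi\,\zeta^\alpha(k_1,\ldots,k_r;\xi;t)\mod2\pi i.
\]
These are the coefficients of \eqref{eqstdfin}, so \eqref{eqBsum} proves (2).
\end{proof}

\section{Root systems}\label{secroot}

Let $\mathfrak g$ be a simple complex Lie algebra, and let $s\geq1$ be an integer. Write $V_\lambda$ for the irreducible representation of highest weight $\lambda$, and $\rho$ for half the sum of the positive roots. The \emph{truncated Witten zeta value} is
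\[
W_N(s):=\sum_\lambda(\dim V_\lambda)^{-s},
\]
where $\lambda$ runs over the dominant weights with $\langle\lambda+\rho,\beta^\vee\rangle<N$ for all positive coroots $\beta^\vee$. The full sum is the Witten zeta value $\zeta_{\mathfrak g}(s)$.

By Weyl's dimension formula, $W_N(s)$ is a rational multiple of a lattice sum in $x=\lambda+\rho$. The polytope is the fundamental alcove, and the forms are the positive coroots. Theorem \ref{thmain} therefore applies. It applies equally when each coroot has its own positive exponent, as in the zeta functions of root systems \cite{KMT}. In type $A$ the result is explicit.

\begin{theorem}
Let $\mathfrak g=\mathfrak{sl}_n$ with $n\geq3$. There are finitely many indices $\bk$ of level $1$ and weight $s\binom n2$, and rational numbers $c_\bk$, such that
\[
W_N(s)=\sum_\bk c_\bk H_N(\bk)\quad\text{for all }N\geq1,
\]
and such that, modulo $2\pi i$,
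\[
\sum_\bk c_\bk\,\zeta^\alpha(\bk;0)\equiv\begin{cases}n\,\zeta_{\mathfrak{sl}_n}(s)&\text{if $n$ is odd or $s$ is even,}\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Put $d=n-1$. The sum runs over the integers
\[
0=x_0<x_1<\cdots<x_d<N,
\]
and the forms are the differences $x_l-x_j$. Apply Proposition \ref{propcone} with $h=x_d$. We claim that for each resulting flag, the coordinates identify $W'\cap\Z^d$ with $\Z^r$.

We follow the induction in the proof of that proposition. The basis consisting of $h$ and the $\lambda_j$, $j\in J$, is the edge set of a spanning tree on $\{0,\ldots,d\}$. Hence all coordinates of $v$ are $0$ or $1$. Each cone $C_F$ is cut out by some equations $x_j=x_{j+1}$, so it is a cone of the same type, with forms of the same type. For $F\in\cF^\pm$ and any such $j$, we have $v_{j+1}-v_j=\pm1$. If $y=y'+\nu v$ with $y'\in W_F$, it follows that $\nu=\pm(y_{j+1}-y_j)$. So $y$ is integral exactly when $y'$ and $\nu$ are. Since $h(y)=h(y')+\nu$, the claim follows.

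After imposing $h<N$, the flag functions are thus standard terms, and for each of them \eqref{eqfour} is the constant $1$. This gives the first formula. The decomposition also holds in the symmetric model, so Section \ref{secvert} shows that $\sum c_\bk\zeta^\alpha(\bk;0)$ is congruent to the vertex sum at $t=0$.

At the vertex whose last $m$ coordinates equal $1$, where $0\leq m<n$, the tangent cone is the Weyl chamber
\[
y_{n-m}<\cdots<y_{n-1}<y_0<\cdots<y_{n-m-1},\qquad y_0=0.
\]
Exactly $m(n-m)$ positive coroots are negative on this chamber. The vertex therefore contributes $(-1)^{sm(n-m)}\zeta_{\mathfrak{sl}_n}(s)$, an absolutely convergent sum. Adding over $m$ completes the proof.
\end{proof}

\begin{remark}
For $\mathfrak{sl}_2$ the truncation $W_p(s)=H_p(s)$ vanishes modulo all large $p$, and it does not correspond to $\zeta(s)$. For $\mathfrak{sl}_n$ with $n$ odd, the theorem says that $W_p(s)/n$ is the finite counterpart of $\zeta_{\mathfrak{sl}_n}(s)$.
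\end{remark}

\end{document}
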